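\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{ass}[defi]{Assumption}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator*{\minimize}{minimize}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}[1]{\Vert #1\Vert_{TV}}

\title{Stochastic economic MPC with chance constraints\\
-- Closed-loop guarantees without terminal conditions and the optimal rate in the horizon}
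\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic Model Predictive Control (MPC) uses chance constraints to trade risk for performance. However, the schemes known to satisfy such constraints in closed loop come with cost bounds that need not approach the constrained optimum, however long the horizon. We give a scheme for nonlinear, time-varying systems with unbounded noise that achieves both aims. It has no terminal cost or terminal set, and it needs neither dissipativity nor convexity. Under strict feasibility and a weak form of incremental stabilizability, it is recursively feasible and satisfies the chance constraints at every time. With horizon $N$, its averaged cost is within $O(1/N)$ of the optimum over all causal controllers that satisfy the constraints. We show that no controller with a preview of $N$ steps can improve this rate in general. For a class of nonconvex time-invariant problems, we further prove that the optimal constrained stationary distribution is unique and that the closed loop approaches it in total variation. This holds in time average, and at all large times if one scalar constraint is added.
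\end{abstract}

{\small\textbf{\textit{MSC 2020 codes---}} 93B45, 93E15, 93E20, 90C40}

\section{Introduction}

A main reason to prefer stochastic to robust Model Predictive Control (MPC) is that constraints may be violated with a prescribed probability, and that this freedom can be used to reduce the cost \cite{Mesbah}. One would therefore like a scheme that stays feasible, respects the chance constraints in closed loop, and performs almost as well as the best controller that respects them.

The first two properties can be achieved even for unbounded noise. Indirect feedback does so by constraining a nominal state, for linear systems in \cite{Hewing} and for nonlinear ones in \cite{Koehler}. A second approach replaces the admissible risk by the risk of the previous plan, conditioned on the new measurement. It was used for a mission-wide or discounted constraint in \cite{Huynh,Yan,WangGros}, and by Bartos et al.\ \cite{Bartos} for constraints at every time in linear Gaussian systems with a terminal set. The infinite-horizon cost bounds for these schemes are determined by a controller or by terminal ingredients designed offline. For instance, the bound in \cite{Risk} exceeds the optimal stationary cost by a constant that depends on the terminal cost and not on the horizon. Adaptive schemes such as \cite{Korda} are less conservative, but they constrain the time average of the violations.

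Near-optimality, on the other hand, is understood in the absence of chance constraints. Extending the deterministic theory of \cite{Gruene}, Schie{\ss}l et al.\ \cite{Source} proved that stochastic economic MPC without terminal conditions is near-optimal and practically stabilizes an optimal stationary process. They assume strict stochastic dissipativity and continuity of several value functions. Among the open problems they name are chance constraints and inexactly solved open-loop problems. A related result for finite Markov chains with a bound on the expected input is due to Gast and Narasimha \cite{Gast}. There the distribution is the measured state and feasibility is automatic. Chance constraints on the state cause two new difficulties. They couple the realizations, so the pathwise dynamic programming argument of \cite{Source} fails. Moreover, if they are active, the optimal process lies on the boundary of the feasible set, and steering towards it may violate them.

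In this paper, we obtain all three properties at once, to the best of our knowledge for the first time. Our scheme starts from the measured state and carries a vector of risk budgets from one step to the next. It has no terminal conditions and tolerates suboptimal solutions. Its optimality gap relative to all causal controllers that satisfy the constraints is at most $C/N$ with an explicit constant, and this order is optimal. No dissipativity, turnpike, or convexity assumption is made, and the dynamics, costs, and constraints may vary in time. For a class of time-invariant problems with Gaussian noise, we also characterize the closed-loop asymptotics in distribution from conditions on the problem data.

The scheme builds on two known ideas. The conditioning of the budgets is taken from \cite{Huynh,Yan,WangGros,Bartos}. Stage costs whose weights decrease along the horizon were introduced into deterministic economic MPC by Schwenkel et al.\ \cite{Schwenkel,Schwenkel2}, since constant weights can fail for arbitrarily long horizons \cite{MuellerGruene}. The rate $1/N$ is familiar from anchored value iteration \cite{LeeRyu} and from averaging over restart times in online optimization \cite{Lin}. The new ingredient is to let the budgets forget the previous plan at exactly the rate at which the weights decrease. A single candidate solution, which leaves the previous plan at a random time, then yields feasibility, constraint satisfaction, and near-optimality.

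Section~\ref{sec:setting} states the problem and the algorithm. Section~\ref{sec:feas} proves recursive feasibility and constraint satisfaction. Section~\ref{sec:perf} contains the performance estimates and the matching lower bound, and Section~\ref{sec:asym} treats the closed-loop asymptotics. Section~\ref{sec:concl} lists open questions. Proofs of preparatory lemmas are collected in Appendix~\ref{app}.

\section{Setting}\label{sec:setting}

\subsection{Problem formulation}

Let $\X$, $\U$, $\W$ be Borel spaces and let all maps be Borel measurable. We consider the system
\begin{equation}\label{eq:sys}
X(t+1)=f_t(X(t),U(t),W(t)),
\end{equation}
where each $W(t)$ has a given law. Hard input constraints are expressed by the choice of $\U$. A solution $\Z=(X(t),U(t))_t$ of \eqref{eq:sys} is called \emph{admissible} if it is adapted to a filtration $(\mathcal F_t)$ such that $W(t)$ is independent of $\mathcal F_t$. Thus the input may use the whole past as well as random numbers. We write $\mu(v)$ for $\int v\,d\mu$. Inequalities between vectors are meant componentwise, and a scalar added to a vector is added to each component.

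The problem data are an initial law $\mu_0$, stage costs $g_t:\X\times\U\to[0,\infty)$, and constraint functions $c_t:\X\times\U\to\R^m$ that are bounded from below. We set
\[
\varphi_t:=(g_t,c_t),\qquad \varphi_t[\Z]:=\E[\varphi_t(X(t),U(t))],\qquad J_K(\Z):=\sum_{t=0}^{K-1}g_t[\Z].
\]
An admissible process is \emph{feasible} if $X(0)\sim\mu_0$ and
\begin{equation}\label{eq:con}
c_t[\Z]\le0\quad\text{for all }t\in\N_0 .
\end{equation}
The chance constraint $\Prob(X(t+1)\notin\mathbb X^i_{t+1})\le\alpha_i$, for arbitrary Borel sets $\mathbb X^i_{t+1}$, corresponds to
\begin{equation}\label{eq:chance}
c^i_t(x,u)=\Prob\big(f_t(x,u,W(t))\notin\mathbb X^i_{t+1}\big)-\alpha_i .
\end{equation}
We reserve the first component for a moment bound. Given $v:\X\to[1,\infty)$ and a number $\bar v\ge\mu_0(v)$, it reads
\begin{equation}\label{eq:moment}
c^1_t(x,u)=\E\big[v(f_t(x,u,W(t)))\big]-\bar v .
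\end{equation}
This constraint is void for $v\equiv1$, and it requires mean-square boundedness for $v(x)=1+|x|^2$. In the setting of Section~\ref{sec:asym} it does not change the optimal averaged cost.

Two standard facts will be used freely. First, selecting one of countably many admissible processes by an independent random draw gives an admissible process, whose expectations are the corresponding convex combinations. Second, the laws of the pairs $(X(t),U(t))$ of an admissible process are reproduced by the Markov policy that draws $U(t)$ from its conditional law given $X(t)$ \cite{Derman}.

We make two assumptions. The first is a Slater condition.

\begin{ass}[Strict feasibility]\label{ass:slater}
There are $\sigma,G>0$ and a feasible process $\Z^\sigma$ with $c_t[\Z^\sigma]\le-\sigma$ and $g_t[\Z^\sigma]\le G$ for all $t\in\N_0$.
\end{ass}

The second says that a process can be imitated from another initial condition, up to a summable transient. The imitating process need not satisfy the constraints.

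\begin{ass}[Tracking]\label{ass:track}
There are $a_k\ge0$ with $A:=\sum_{k=0}^\infty a_k\in(0,\infty)$ such that the following holds. Let $\Z$ be admissible with $\E[v(X(t))]\le\bar v$ for all $t\in\N_0$, let $s\in\N_0$, and let $\mu$ be a law with $\mu(v)<\infty$. Then some admissible process $\Z'$, started at time $s$ with law $\mu$, satisfies
\[
\varphi_t[\Z']\le\varphi_t[\Z]+a_{t-s}\,\mu(v)\quad\text{for all }t\ge s.
\]
\end{ass}

The next lemma shows that this follows from incremental stabilizability, and also from mixing. We normalize the total variation distance so that it is at most one.

\begin{lem}\label{lem:suff}
Let $L>0$ and $\rho\in(0,1)$. In each of the following cases, Assumption~\ref{ass:track} holds with $a_k=a_0\rho^k$ for some $a_0>0$.
\begin{enumerate}[(i)]
\item $\X\subseteq\R^n$, $\U\subseteq\R^l$, $v(x)=1+|x|^2$, and there are $\kappa_t:\X^2\times\U\to\U$ and $D_t:\X^2\to\R$ such that for all $t,x,z,u$
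\begin{gather*}
|x-z|^2\le D_t(x,z)\le L|x-z|^2,\qquad |\kappa_t(x,z,u)-u|\le L|x-z|,\\
\E\big[D_{t+1}\big(f_t(x,\kappa_t(x,z,u),W(t)),f_t(z,u,W(t))\big)\big]\le\rho^2D_t(x,z),\\
|u|^2\le L\big(v(x)+\E[v(f_t(x,u,W(t)))]\big).
\end{gather*}
Moreover, each $\psi\in\{g_t,c_t^2,\dots,c_t^m\}$ satisfies $|\psi(y)-\psi(y')|\le L(1+|y|+|y'|)|y-y'|$ on $\X\times\U$.
\item $v\equiv1$, $|\varphi_t|\le L$, and for each $t$ any two of the laws of $f_t(x,u,W(t))$, $(x,u)\in\X\times\U$, have total variation distance at most $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

Case (i) includes every stabilizable linear system with injective input matrix, quadratic cost, nondegenerate Gaussian noise, and arbitrary chance constraints \eqref{eq:chance}. Indeed, the Gaussian noise makes the functions \eqref{eq:chance} Lipschitz.

\subsection{The stochastic MPC algorithm}

Throughout the paper, we fix an integer $p\ge\max\{2,4A\}$ and consider horizons $N\ge p^2$. For $k=0,\dots,N-1$ we define
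\begin{equation}\label{eq:param}
F_k:=\frac{p}{N-1-k+p},\qquad q_k:=F_k-F_{k-1},\qquad \omega_{k+1}:=(1-F_k)\omega_k,\qquad \delta:=\frac{4Ap\bar v}{N},
\end{equation}
where $F_{-1}:=0$ and $\omega_0:=1$. Since $F_{N-1}=1$, the $q_k$ form a probability vector and $\omega_N=0$. Explicitly, $\omega_k=\binom{N-1-k+p}{p}\big/\binom{N-1+p}{p}$.

Given a time $j$, a law $\xi_j$, and budgets $b_j(0),\dots,b_j(N-1)\in\R^m$, the open-loop problem is
\begin{equation}\label{eq:ocp}
\begin{split}
\minimize_{\Z\text{ admissible}}\quad&\sum_{k=0}^{N-1}\omega_k\,g_{j+k}[\Z]\\
s.t.\quad&X(j)\sim\xi_j,\qquad c_{j+k}[\Z]\le b_j(k),\quad k=0,\dots,N-1 .
\end{split}
\end{equation}
This is a linear program in the laws of the state-input pairs. If it is feasible, the solver returns a Markov policy $\pi_j=(\pi_{j,0},\dots,\pi_{j,N-1})$ that satisfies the constraints and whose cost $V_j$ exceeds the infimum by at most $\eps\ge0$. We call the process $\Z_j$ generated by $\pi_j$ from $\xi_j$ the \emph{plan} at time $j$. As usual, the solver is assumed to be measurable in its data. For $\eps>0$ this can always be arranged, by \cite[Proposition~7.50]{BS} and a modification on null sets.

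The budgets at time $j\ge1$ are computed from the previous policy. Let $\hat\Z_j=(\hat X,\hat U)$ be the process generated by $\pi_{j-1,1},\dots,\pi_{j-1,N-1}$ from the law $\xi_j$ at time $j$. We define the predictions
\[
\hat\varphi_j(k)=(\hat g_j(k),\hat c_j(k)):=\varphi_{j+k}[\hat\Z_j]\quad(k\le N-2),\qquad \hat v_j(k):=\E[v(\hat X(j+k))]\quad(k\le N-1),
\]
and $\hat\varphi_j(N-1):=0$. The new budgets are
\begin{equation}\label{eq:budget}
b_j(k):=(1-F_k)\,\hat c_j(k)-F_k\,\delta+e_j(k),\qquad e_j(k):=\sum_{s=0}^kq_s\,a_{k-s}\,\hat v_j(s).
\end{equation}
Thus a fraction $F_k$ of the predicted risk is replaced by the slightly tightened level $-\delta$, and $e_j(k)$ is an allowance for the transient caused by a change of plan. The expectations in $\Z_j$ and $\hat\Z_j$ are taken for fixed data. In closed loop, $V_j$, $\varphi_{j+k}[\Z_j]$, the predictions, and the budgets are therefore random variables.

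\begin{algorithm}[ht]
\caption{Stochastic MPC with risk budgets}\label{alg}
\begin{algorithmic}
\State Set $\xi_0:=\mu_0$ and $b_0(k):=-\delta$ for all $k$.
\For{$j=0,1,\dots$}
\State 1.) Measure $X(j)$. If $j\ge1$, let $\xi_j$ be the Dirac measure at $X(j)$ and compute $b_j$ from \eqref{eq:budget}.
\State 2.) Solve \eqref{eq:ocp} to accuracy $\eps$ and obtain the policy $\pi_j$.
\State 3.) Apply an input $U(j)$ drawn from $\pi_{j,0}(\cdot\mid X(j))$.
\EndFor
\end{algorithmic}
\end{algorithm}

At time $j$, Algorithm~\ref{alg} uses the problem data only up to time $j+N-1$. Of the objects in our assumptions, it needs only the numbers $a_k$. We write $\Z^{cl}$ for the closed-loop process and $J^{cl}_K:=J_K(\Z^{cl})$.

\begin{rem}\label{rem:alg}
\begin{enumerate}[(i)]
\item Imposing \eqref{eq:con} conditionally on the measured state cannot be near-optimal in general. Let $X(t)$ be i.i.d.\ and uniform on $\{0,1\}$, let $\U=\{0,1\}$ and $g(x,u)=xu$, and require $\Prob(U(t)=0)\le1/2$. The feedback $u=1-x$ is feasible and costs nothing. The conditional constraint forces a cost of at least $1/4$ per step.
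\item Randomized inputs can be avoided if the laws involved have no atoms. In the \emph{delayed variant} of Algorithm~\ref{alg}, the law $\xi_j$, $j\ge1$, is that of $f_{j-1}(x,u,W(j-1))$ at $(x,u)=(X(j-1),U(j-1))$. All our proofs cover both variants. By \cite{Feinberg}, if the initial law and all transition laws are nonatomic, then any finite vector of expected total costs attained by some policy is also attained by a deterministic Markov policy. In that case the delayed variant may optimize over ordinary state feedback laws only.
\end{enumerate}
\end{rem}

\section{Recursive feasibility and closed-loop constraint satisfaction}\label{sec:feas}

The analysis compares the plans with a process that the algorithm does not know.

\begin{defi}[Reference process]
A feasible process $\Z^r$ is called a \emph{reference} if $c_t[\Z^r]\le-\delta$ and $g_t[\Z^r]<\infty$ for all $t\in\N_0$.
\end{defi}

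Under Assumption~\ref{ass:slater}, the process $\Z^\sigma$ is a reference for all
\[
N\ge N_0:=\max\{p^2,\,4Ap\bar v/\sigma\}.
\]
Every reference gives a candidate solution of the open-loop problem.

\begin{lem}\label{lem:cand}
Let Assumption~\ref{ass:track} hold, let $\Z^r$ be a reference, and let $j\ge1$ be such that $\hat v_j$ is finite. Then there is an admissible process $\Z$, started at time $j$ with law $\xi_j$, such that
\begin{equation}\label{eq:cand}
\varphi_{j+k}[\Z]\le(1-F_k)\,\hat\varphi_j(k)+F_k\,\varphi_{j+k}[\Z^r]+e_j(k),\qquad k=0,\dots,N-1 .
\end{equation}
In particular, $\Z$ satisfies the constraints of \eqref{eq:ocp}.
\end{lem}
\begin{proof}
Draw $\tau\in\{0,\dots,N-1\}$ independently with $\Prob(\tau=s)=q_s$. If $\tau=s$, follow $\hat\Z_j$ until the state at time $j+s$ is reached. From then on, use the Markov policy of the process that Assumption~\ref{ass:track} provides for $\Z^r$ and the law of $\hat X(j+s)$. Given $\tau=s$, the expectation of $\varphi_{j+k}$ equals $\hat\varphi_j(k)$ for $k<s$, and it is at most $\varphi_{j+k}[\Z^r]+a_{k-s}\hat v_j(s)$ for $k\ge s$. Since $\Prob(\tau\le k)=F_k$, averaging over $s$ gives \eqref{eq:cand}. The last claim follows from $c_{j+k}[\Z^r]\le-\delta$ and \eqref{eq:budget}.
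\end{proof}

The allowances $e_j(k)$ relax the constraints, and they are not small near the end of the horizon. However, most of an allowance is forgotten before the corresponding time is reached. To quantify this, we set $\gamma_N:=0$ and
\begin{equation}\label{eq:gamma}
\bar e_k:=\sum_{s=0}^kq_sa_{k-s},\qquad \gamma_k:=(1-F_k)\gamma_{k+1}+\bar e_k,\qquad k=0,\dots,N-1 .
\end{equation}

\begin{lem}\label{lem:weights}
For $k=0,\dots,N-1$ it holds that $\gamma_k\le1/2$ and $2\bar v\,\omega_k\gamma_k\le2\bar v\,\gamma_0=2\bar v\sum_{i=0}^{N-1}\omega_i\bar e_i\le\delta$.
\end{lem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

Let $\G_0$ be the trivial $\sigma$-algebra. For $j\ge1$, let $\G_j$ be generated by the closed-loop history $X(0),U(0),\dots,U(j-1),X(j)$, where $X(j)$ is omitted in the delayed variant. Then $\pi_j$ is $\G_j$-measurable and $\xi_j$ is the conditional law of $X(j)$ given $\G_j$. Hence $\E[\xi_{j+1}\mid\G_j]$ is the law of the state of $\Z_j$ at time $j+1$. Since the predictions at time $j+1$ are linear in $\xi_{j+1}$, we obtain
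\begin{equation}\label{eq:tower}
\begin{aligned}
\E[\varphi_j(X(j),U(j))\mid\G_j]&=\varphi_j[\Z_j],\\
\E[\hat\varphi_{j+1}(k)\mid\G_j]&=\varphi_{j+1+k}[\Z_j],&&k\le N-2,\\
\E[\hat v_{j+1}(k)\mid\G_j]&=\bar v+c^1_{j+k}[\Z_j],&&k\le N-1 .
\end{aligned}
\end{equation}
We can now prove the first main result.

\begin{thm}\label{thm:feas}
Let Assumption~\ref{ass:track} hold and suppose that a reference exists, which is the case under Assumption~\ref{ass:slater} for $N\ge N_0$. Then, almost surely, all open-loop problems in Algorithm~\ref{alg} are feasible. Moreover, the closed loop satisfies $c_j[\Z^{cl}]\le0$ for all $j\in\N_0$.
\end{thm}
\begin{proof}
We show by induction that the problem at time $j$ is almost surely feasible and that
\begin{equation}\label{eq:meanb}
\E[b_j(k)]\le2\bar v\,\gamma_k-\delta,\qquad k=0,\dots,N-1 .
\end{equation}
For $j=0$, the reference satisfies the constraints of \eqref{eq:ocp}, and \eqref{eq:meanb} holds because $\gamma_k\ge0$. Suppose that the claim holds at time $j$. From \eqref{eq:tower}, $c_{j+k}[\Z_j]\le b_j(k)$, and $\gamma_k\le1/2$ we get
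\begin{equation}\label{eq:meanv}
\E[\hat v_{j+1}(k)]\le2\bar v\qquad\text{and hence}\qquad\E[e_{j+1}(k)]\le2\bar v\,\bar e_k .
\end{equation}
In particular, $\hat v_{j+1}$ is almost surely finite, so Lemma~\ref{lem:cand} gives feasibility at time $j+1$. Furthermore, \eqref{eq:budget}, \eqref{eq:gamma}, and \eqref{eq:tower} yield
\[
\E[b_{j+1}(k)]\le(1-F_k)(2\bar v\,\gamma_{k+1}-\delta)-F_k\delta+2\bar v\,\bar e_k=2\bar v\,\gamma_k-\delta ,
\]
which completes the induction. Finally, $c_j[\Z^{cl}]=\E[c_j[\Z_j]]\le\E[b_j(0)]\le2\bar v\gamma_0-\delta\le0$ by Lemma~\ref{lem:weights}.
\end{proof}

A controller could satisfy \eqref{eq:con} by violating the state constraints permanently on a small set of realizations. The next theorem shows that Algorithm~\ref{alg} does not behave in this way.

\begin{thm}\label{thm:path}
Let the assumptions of Theorem~\ref{thm:feas} hold and let $c^i$ be of the form \eqref{eq:chance}. Then the closed loop almost surely satisfies
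\[
\limsup_{K\to\infty}\frac1K\,\#\{1\le j\le K\mid X(j)\notin\mathbb X^i_j\}\le\alpha_i .
\]
\end{thm}
\begin{proof}
Fix $j_0\in\N_0$ and write $\E_0:=\E[\,\cdot\mid\G_{j_0}]$. For $j>j_0$ let $M_j:=\max_k\E_0[\hat v_j(k)]$, and for $j\ge j_0+N$ let $H_j:=\max_{j-N<t\le j}(M_t-2\bar v)^+$. By \eqref{eq:budget} and \eqref{eq:tower}, for $j>j_0$ we have
\[
\E_0[b_j(k)]\le(1-F_k)\,\E_0[b_{j-1}(k+1)]-F_k\delta+\bar e_kM_j ,
\]
where the first term is absent for $k=N-1$. For $j\ge j_0+N$ we iterate this inequality up to stage $N-1$ and obtain
\[
\E_0[b_j(k)]\le\gamma_k(2\bar v+H_j)-\delta .
\]
By Lemma~\ref{lem:weights} and \eqref{eq:tower}, this implies $\E_0[b_j(0)]\le H_j$ and $M_{j+1}\le2\bar v+H_j/2$. Thus $H_j$ is nonincreasing and $H_{j+N}\le H_j/2$. Also, $\E[H_{j_0+N}]\le2\bar vN^2$ by \eqref{eq:meanv}.

Let $\zeta_j:=\mathbf 1\{X(j+1)\notin\mathbb X^i_{j+1}\}-\alpha_i$. For $n\in\N$ and $j\ge nN$, let $\zeta_{j,n}:=\E[\zeta_j\mid\G_{j-nN}]$. The estimates above, with $j_0=j-nN$, give $\E[\zeta_{j,n}^+]\le2^{2-n}\bar vN^2$. The differences $\zeta_j-\zeta_{j,n}$ are bounded and $\G_{j+2}$-measurable, so two of them are orthogonal if their indices $j$ differ by at least $nN+2$. For $K=n^3$ it follows that
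\[
\E\bigg[\Big(\frac1K\sum_{j=nN}^{K-1}(\zeta_j-\zeta_{j,n})\Big)^2\bigg]=O(n^{-2}),\qquad
\E\bigg[\frac1K\sum_{j=nN}^{K-1}\zeta_{j,n}^+\bigg]=O(2^{-n}).
\]
Both bounds are summable in $n$, so both averages tend to zero almost surely. Since $nN/K\to0$, this proves the claim along $K=n^3$. It extends to all $K$ because $\zeta_j$ is bounded and $(n+1)^3/n^3\to1$.
\end{proof}

\section{Near-optimal performance of stochastic MPC}\label{sec:perf}

\subsection{Non-averaged performance}

We now use the cost component of \eqref{eq:cand}. Here the relation $\omega_{k+1}=(1-F_k)\omega_k$ between the weights and the budget update is essential. For a reference $\Z^r$ we set $V^r_j:=\sum_{k=0}^{N-1}\omega_k\,g_{j+k}[\Z^r]$.

\begin{lem}\label{lem:tele}
Let Assumption~\ref{ass:track} hold. Then every reference $\Z^r$ and every $K\in\N_0$ satisfy
\[
J_K^{cl}+\E[V_K]\le J_K(\Z^r)+V^r_K+K\delta+(K+1)\eps .
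\]
\end{lem}
\begin{proof}
At time $0$ the reference satisfies the constraints of \eqref{eq:ocp}, so $V_0\le V_0^r+\eps$. At time $j+1$, Lemma~\ref{lem:cand} gives
\[
V_{j+1}\le\sum_{k=0}^{N-1}\Big(\omega_{k+1}\,\hat g_{j+1}(k)+(\omega_k-\omega_{k+1})\,g_{j+1+k}[\Z^r]+\omega_k\,e_{j+1}(k)\Big)+\eps .
\]
Suppose inductively that $\E[V_j]<\infty$. By \eqref{eq:tower}, the sum of the first terms has expectation $\E[V_j]-g_j[\Z^{cl}]$. The sum of the second terms equals $V^r_{j+1}-V^r_j+g_j[\Z^r]$. The sum of the third terms has expectation at most $\delta$, by \eqref{eq:meanv} and Lemma~\ref{lem:weights}. Hence
\[
g_j[\Z^{cl}]+\E[V_{j+1}]-V^r_{j+1}\le g_j[\Z^r]+\E[V_j]-V_j^r+\delta+\eps ,
\]
and summation over $j=0,\dots,K-1$ proves the claim.
\end{proof}

Since the algorithm does not depend on the reference, we are free to choose the reference close to any competitor. This gives the second main result.

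\begin{thm}\label{thm:perf}
Let Assumptions~\ref{ass:slater} and \ref{ass:track} hold, let $N\ge N_0$, and set $C_0:=4Ap\bar v\,(1+G/\sigma)$. Then every feasible process $\Z$ and every $K\in\N$ satisfy
\[
J_K^{cl}\le J_{K+N}(\Z)+(K+N)\Big(\frac{C_0}N+\eps\Big).
\]
If $g_t\equiv0$ for $t\ge K$, then $J_K^{cl}\le J_K(\Z)+C_0K/N+(K+1)\eps$.
\end{thm}
\begin{proof}
We may assume $J_{K+N}(\Z)<\infty$. The costs at times $t\ge K+N$ affect neither side of the inequalities, so we may set them to zero. Let $\Z^r$ equal $\Z^\sigma$ with probability $\delta/\sigma\le1$ and $\Z$ otherwise. This is a reference with $g_t[\Z^r]\le g_t[\Z]+G\delta/\sigma$. Both claims now follow from Lemma~\ref{lem:tele}, because $V_K\ge0$, $\omega_k\le1$, and $(1+G/\sigma)\delta=C_0/N$.
\end{proof}

The competitor $\Z$ may be designed with knowledge of all future dynamics, costs, and constraints.

\subsection{Averaged performance}

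We denote the optimal averaged cost by
\[
\ell^*:=\inf\Big\{\limsup_{K\to\infty}\tfrac1KJ_K(\Z)\ \Big|\ \Z\text{ feasible}\Big\}.
\]

\begin{coro}\label{cor:avg}
Under the assumptions of Theorem~\ref{thm:perf} it holds that
\[
\ell^*\le\limsup_{K\to\infty}\frac1KJ_K^{cl}\le\ell^*+\frac{C_0}N+\eps .
\]
\end{coro}
\begin{proof}
The closed loop is feasible by Theorem~\ref{thm:feas}, which gives the lower bound. For the upper bound, divide the first estimate of Theorem~\ref{thm:perf} by $K$ and let $K\to\infty$.
\end{proof}

To see that the rate is optimal, let $\X=\{0,1\}^2$ and $\U=\{0,1\}$, let $W(t)$ be uniform on $\{0,1\}$, and consider
\begin{equation}\label{eq:ex}
\begin{gathered}
X^1(t+1)=U(t),\qquad X^2(t+1)=W(t)U(t)+(1-W(t))X^1(t),\qquad X(0)=0,\\
g_t(x,u)=r_t(1-u),\qquad \Prob(X^2(t+1)=1)\le\tfrac12 ,
\end{gathered}
\end{equation}
with prices $r_t\in\{0,\frac12,1\}$. We take $v\equiv1$ and $\bar v=2$. The input $U\equiv0$ verifies Assumption~\ref{ass:slater} with $\sigma=1/2$ and $G=1$. Copying the laws of the inputs verifies Assumption~\ref{ass:track} with $a_0=1/2$ and $a_k=0$ for $k\ge1$. Hence, for $p=2$, $\eps=0$, and $N\ge16$, the gap in Corollary~\ref{cor:avg} is at most $24/N$ for every price sequence.

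We say that a controller has \emph{preview $N$} if $U(t)$ depends only on the observed history, on random numbers, and on $r_0,\dots,r_{t+N-1}$.

\begin{thm}\label{thm:lower}
Let $N\in\N$ be arbitrary. Consider any controller with preview $N$ that satisfies the chance constraint in \eqref{eq:ex} for all price sequences. Then there is a price sequence for which its closed loop $\Z$ satisfies
\[
\limsup_{K\to\infty}\frac1KJ_K(\Z)\ge\ell^*+\frac1{4(N+3)} .
\]
\end{thm}
\begin{proof}
With $y_t:=\Prob(U(t)=1)$ and $y_{-1}:=0$, the constraint reads $y_{t-1}+y_t\le1$. Minimizing the cost means maximizing the reward $\sum r_ty_t$. Let $L\in\{N,N+1\}$ be even. We build the prices from consecutive blocks of length $L+2$. Counting time from the start of a block, we set
\[
r_0=\tfrac12,\qquad r_1=\dots=r_{L-1}=1,\qquad r_L\in\{0,1\},\qquad r_{L+1}=0 .
\]
The probability $y_0$ is determined by the earlier blocks and does not depend on $r_L$.

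If $y_0\le1/2$, choose $r_L=1$. Pairing the times $(1,2),\dots,(L-1,L)$ bounds the reward in the block by $y_0/2+L/2$. Applying $u=1$ exactly at the times $0,2,\dots,L$ earns $1/2+L/2$.

If $y_0>1/2$, choose $r_L=0$. Pairing the times $(0,1),\dots,(L-2,L-1)$ bounds the reward by $L/2-y_0/2$. Applying $u=1$ exactly at the times $1,3,\dots,L-1$ earns $L/2$.

Both comparison inputs vanish at time $L+1$, so their concatenation over all blocks is feasible. It gains at least $1/4$ in each block, and $L+2\le N+3$.
\end{proof}

Without the chance constraint, $U\equiv1$ is optimal in \eqref{eq:ex} and no preview is needed. The loss of order $1/N$ is therefore caused by the constraint alone.

\section{Closed-loop asymptotics}\label{sec:asym}

We now ask which distribution the closed loop approaches. In \cite{Source} this question is answered by assuming strict dissipativity. Instead, we consider the following class of problems, in which neither the state cost nor the constraint sets need to be convex.

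\begin{ass}\label{ass:class}
We have $\X=\R^n$, $\U=\R^l$, and
\[
f_t(x,u,w)=h(x)+Bu+w,\qquad g_t(x,u)=g(x,u)=Q(x)+u^\top Ru ,
\]
where $B$ is injective, $R$ is symmetric positive definite, and all $W(t)$ have the same centered nondegenerate Gaussian law. Moreover:
\begin{enumerate}[(i)]
\item There is a Lipschitz map $\kappa^0$ such that $h+B\kappa^0$ is a contraction in some norm, and preimages of Lebesgue null sets under $h$ are null sets.
\item $Q(x)\ge Q_0|x|^2$ and $|Q(x)-Q(z)|\le L(1+|x|+|z|)|x-z|$ for some $Q_0,L>0$.
\item The components $\tilde c:=(c^2,\dots,c^m)$ are time-invariant chance constraints \eqref{eq:chance}. For some $\sigma,G>0$, an admissible process $\Z^\sigma$ with initial law $\mu_0$ satisfies $\tilde c_t[\Z^\sigma]\le-\sigma$ and $g_t[\Z^\sigma]\le G$ for all $t$.
\end{enumerate}
\end{ass}

For instance, (i) holds for $h(x)=Hx$ with $H$ invertible and $(H,B)$ stabilizable. In this section we use $v(x)=1+|x|^2$ and $\bar v:=1+G/Q_0+\sigma$. Then Assumption~\ref{ass:slater} holds. Lemma~\ref{lem:suff}(i) applies with $\kappa_t(x,z,u)=u+\kappa^0(x)-\kappa^0(z)$, so Assumption~\ref{ass:track} holds with $a_k=a_0\rho^k$. We take $N\ge N_0$ and $\eps\le1/N$. The letter $C$ denotes constants that do not depend on $N$, on time, or on the solver.

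For a law $\nu$ on $\X\times\U$, let $\nu_X$ be its state marginal and $\nu^+$ the law of the successor state. We call a sequence $(\nu_t)$ with $(\nu_{t+1})_X=\nu_t^+$ a \emph{flow}. The flows on $\N_0$ are precisely the sequences of state-input laws of admissible processes. We call $\nu$ \emph{stationary} if $\nu^+=\nu_X$, and we consider the stationary problem
\begin{equation}\label{eq:stat}
\ell^s:=\inf\{\nu(g)\mid\nu\text{ stationary},\ \nu(\tilde c)\le0\}.
\end{equation}
We equip laws with the weak topology and note four facts.
\begin{enumerate}[(F1)]
\item The sets $\{\nu\mid\nu(g)\le M\}$ are compact, since $g$ is continuous and coercive.
\item The law $\nu^+$ has a positive density and determines $\nu(\tilde c)$. The value of this density at each point is continuous in $\nu$. By Scheff\'e's lemma, $\nu\mapsto\nu^+$ is therefore continuous into total variation.
\item An average $\bar\nu$ of $T$ consecutive terms of a flow satisfies $\TV{\bar\nu^+-\bar\nu_X}\le1/T$. Thus limit points of such averages for $T\to\infty$ are stationary.
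\item $\nu(g)\le C(\nu_X(v)+\nu^+(v))$, since $h$ is Lipschitz and $B$ is injective.
\end{enumerate}

The next lemma takes the place of a dissipation inequality. Here $d_W$ is the Wasserstein distance of order two.

\begin{lem}\label{lem:close}
Let Assumption~\ref{ass:class} hold. Then the infimum in \eqref{eq:stat} is attained, $\ell^s\le G$, and the following holds for all $\eta\ge0$.
\begin{enumerate}[(i)]
\item Every flow with $\limsup_{K}\frac1K\sum_{t<K}\nu_t(\tilde c)\le\eta$ satisfies $\liminf_K\frac1K\sum_{t<K}\nu_t(g)\ge\ell^s-\eta G/\sigma$.
\item For each $M$ there is $C_M$, independent of $T$ and $\eta$, such that every flow $\nu_0,\dots,\nu_{T-1}$ with $\nu_t(g)\le M$ for all $t$ and $\sum_t\nu_t(\tilde c)\le\eta$ satisfies
\[
\sum_{t=0}^{T-1}\nu_t(g)\ge T\ell^s-\eta G/\sigma-C_M\min\big\{1,d_W((\nu_0)_X,\nu_{T-1}^+)\big\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

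Strictness comes from optimal transport, through the monotonicity argument behind Brenier's theorem \cite{Brenier}. We call $\nu$ \emph{efficient} if $\nu(g)<\infty$ and no law with the same $\nu_X$ and the same $\nu^+$ has a smaller cost.

\begin{lem}\label{lem:graph}
Let Assumption~\ref{ass:class} hold.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:stat} has a unique minimizer $\nu^s$, and it is concentrated on the graph of a feedback $\kappa^s:\X\to\U$. The transition kernel $P$ of this feedback satisfies $\TV{\mu P^t-\mu^s}\to0$ for every law $\mu$, where $\mu^s:=\nu^s_X$.
\item If $\nu_X$ has a density and $(\nu+\nu^s)/2$ is efficient, then $\nu$ is concentrated on the graph of $\kappa^s$.
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app}.\end{proof}

We first sharpen the non-averaged performance estimate. Fix $\theta\in(\rho,1)$ with $a_0\bar v(1-\theta)\le\sigma(\theta-\rho)$, and let $S:=\sum_{k=0}^{N-1}\omega_k=(N+p)/(p+1)$.

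\begin{thm}\label{thm:regret}
Let Assumption~\ref{ass:class} hold. Then every feasible process satisfies $J_K(\Z)\ge K\ell^s-C$, and Algorithm~\ref{alg} satisfies
\[
J_K^{cl}\le K\ell^s+C\Big(1+\frac KN\Big)\quad\text{for all }K\in\N,\qquad\Big|\frac{V_0}S-\ell^s\Big|\le\frac CN .
\]
\end{thm}
\begin{proof}
The lower bound follows from (F4) and Lemma~\ref{lem:close}(ii) with $\eta=0$.

Next we construct a reference. Since $\mu^s(v)\le1+\ell^s/Q_0\le\bar v$, the stationary process with law $\nu^s$ satisfies \eqref{eq:con}, and Assumption~\ref{ass:track} applies to it. Follow $\Z^\sigma$ until an independent time $\tau$ with $\Prob(\tau=s)=(1-\theta)\theta^s$, and then track the stationary process. At time $t$, the transient contributes at most
\[
\sum_{s=0}^t(1-\theta)\theta^s\,a_0\rho^{t-s}\,\bar v\le\frac{a_0\bar v(1-\theta)}{\theta-\rho}\,\theta^{t+1}\le\sigma\theta^{t+1}=\sigma\,\Prob(\tau>t).
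\]
This is absorbed by the margin of $\Z^\sigma$, so the resulting process is feasible. Mixing it with $\Z^\sigma$ as in the proof of Theorem~\ref{thm:perf} gives a reference with
\begin{equation}\label{eq:ref}
g_t[\Z^r]\le\ell^s+(G+\sigma)\theta^{t+1}+G\delta/\sigma .
\end{equation}
Since $N\delta$ is constant, Lemma~\ref{lem:tele} yields
\begin{equation}\label{eq:up}
J_K^{cl}+\E[V_K]\le(K+S)\ell^s+C(1+K/N),\qquad K\in\N_0 .
\end{equation}

It remains to bound $\E[V_K]$ from below. Let $\nu_k$ be the closed-loop mean of the state-input law of the plan $\Z_K$ at time $K+k$. These laws form a flow, $(\nu_0)_X$ is the law of $X(K)$, and $\nu_k(c)\le2\bar v\gamma_k$ by \eqref{eq:meanb}. Hence $(\nu_0)_X(v)\le\bar v$ and $\nu_k^+(v)\le2\bar v$, so $\nu_k(g)\le C$ by (F4). We apply Lemma~\ref{lem:close}(ii) to the first $T$ terms, multiply by $\omega_{T-1}-\omega_T$, and sum over $T=1,\dots,N$. With Lemma~\ref{lem:weights} this gives
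\[
\E[V_K]=\sum_{k=0}^{N-1}\omega_k\nu_k(g)\ge S\ell^s-\frac G\sigma\sum_{k=0}^{N-1}2\bar v\,\omega_k\gamma_k-C\ge S\ell^s-\frac G\sigma N\delta-C .
\]
Together with \eqref{eq:up}, this proves the bound on $J_K^{cl}$ and, for $K=0$, the bound on $V_0$.
\end{proof}

By Lemma~\ref{lem:close}(i), no process that satisfies the chance constraints has an averaged cost below $\ell^s$, even if it ignores \eqref{eq:moment}. Hence $\ell^*=\ell^s$, and the moment bound causes no loss.

Theorem~\ref{thm:regret} also shows that the first open-loop problem provides an estimate of $\ell^s$. We use it to define the \emph{augmented algorithm}. It computes $V_0$ once and then runs Algorithm~\ref{alg}, with unchanged parameters, after adding the constraint function
\begin{equation}\label{eq:aug}
c^{m+1}_t:=g-V_0/S-N^{-1/2}-(G+\sigma)\theta^{t+1}.
\end{equation}
This function differs from $g$ by a constant, so Assumption~\ref{ass:track} still holds. By Theorem~\ref{thm:regret}, the process in \eqref{eq:ref} is still a reference for all sufficiently large $N$. For these $N$, Theorems~\ref{thm:feas} and \ref{thm:path} and the bound on $J_K^{cl}$ in Theorem~\ref{thm:regret} therefore hold for the augmented algorithm as well.

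\begin{thm}\label{thm:conv}
Let Assumption~\ref{ass:class} hold and denote the closed-loop law of $X(t)$ by $\mu_t$. There is a nonincreasing function $\beta$ with $\beta(t)\to0$ for $t\to\infty$ such that, for all sufficiently large $N$,
\begin{enumerate}[(i)]
\item Algorithm~\ref{alg} satisfies $\frac1K\sum_{t=1}^K\TV{\mu_t-\mu^s}\le\max\{\beta(K),\beta(N)\}$ for all $K\in\N$;
\item the augmented algorithm satisfies $\TV{\mu_t-\mu^s}\le\max\{\beta(t),\beta(N)\}$ for all $t\in\N$.
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to show that the left-hand sides tend to zero along every sequence of closed loops for which both $N$ and $K$, respectively $t$, tend to infinity. We may pass to subsequences. Denote the closed-loop flows by $(\nu^i_t)_t$, $i\in\N$. By Theorem~\ref{thm:feas}, (F4), and (F1), all $\nu_t^i$ lie in one compact set.

(i) Let $\Gamma_i$ be the distribution of the shifted flow $(\nu^i_{\tau+t})_{t\in\N_0}$, where $\tau$ is uniform on $\{0,\dots,K_i-1\}$. A subsequence converges to a shift-invariant probability measure $\Gamma$, which by (F2) is concentrated on flows with $\nu_t(\tilde c)\le0$. The mean $\int\nu_t\,d\Gamma$ does not depend on $t$ and is therefore stationary. Its cost is at most $\ell^s$ by Theorem~\ref{thm:regret} and lower semicontinuity, so it equals $\nu^s$. Hence, $\Gamma$-almost surely, every $\nu_t$ is concentrated on the graph of $\kappa^s$, and $\nu_t^+=\nu_0^+P^t\to\mu^s$. Shift invariance and dominated convergence give $\int\TV{\nu_0^+-\mu^s}\,d\Gamma=0$. The integrand is bounded and continuous, and its integral with respect to $\Gamma_i$ is the left-hand side in (i).

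(ii) Let $\mathcal E$ be the convex, shift-invariant set of two-sided flows with $\nu_t(g)\le\ell^s$ and $\nu_t(\tilde c)\le0$ for all $t\in\mathbb Z$. The closed loops satisfy the constraint \eqref{eq:aug} at every time. Thus a subsequence of the shifted flows $(\nu^i_{t_i-1+t})_t$ converges termwise to an element of $\mathcal E$. By (F2), it remains to show that $\nu_0^+=\mu^s$ for every flow in $\mathcal E$.

We first prove that $\nu_t(g)=\ell^s$ along every such flow. By shift invariance it suffices to consider $t=0$, so let $\nu_0(g)=\ell^s-\eta$ with $\eta\ge0$. The averages $\bar\nu_t:=\frac1T\sum_{k=0}^{T-1}\nu_{t+k}$ form a flow in $\mathcal E$ with $\bar\nu_t(g)\le\ell^s-\eta/T$ for $t=1-T,\dots,0$. Lemma~\ref{lem:close}(ii), applied to these $T$ terms, gives
\[
\eta\le C\,d_W\big((\bar\nu_{1-T})_X,(\bar\nu_1)_X\big).
\]
By (F1)--(F3) and the uniqueness of $\nu^s$, both $\bar\nu_{1-T}$ and $\bar\nu_1$ converge to $\nu^s$ as $T\to\infty$. Their costs are at most $\nu^s(g)$, so $g$, and with it $|x|^2$, is uniformly integrable along these sequences. Hence the state marginals converge to $\mu^s$ in $d_W$, and $\eta=0$.

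It follows that every term of a flow in $\mathcal E$ is efficient. Otherwise we could replace it by a cheaper law with the same $\nu_X$ and $\nu^+$ and remain in $\mathcal E$. In particular, all terms of $((\nu_t+\nu^s)/2)_t\in\mathcal E$ are efficient. Since $(\nu_t)_X=\nu_{t-1}^+$ has a density, Lemma~\ref{lem:graph}(ii) shows that every $\nu_t$ is concentrated on the graph of $\kappa^s$. Thus $\nu_0^+=\nu_{-t}^+P^t$ for all $t\in\N$. By (F1) and (F2), the laws $\nu_{-t}^+$ lie in a set that is compact in total variation. The maps $\mu\mapsto\mu P^t$ are nonexpansive and converge pointwise to $\mu^s$, so they converge uniformly on this set. This proves $\nu_0^+=\mu^s$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Chance constraints at every time are compatible with near-optimal performance in stochastic MPC, without terminal conditions or dissipativity. Matching the update of the risk budgets to the weights in the cost gives an optimality gap of order $1/N$, and no controller with the same preview does better in general. For a class of nonconvex time-invariant problems, we also identified the distribution that the closed loop approaches.

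Several questions remain open. Our lower bound uses time-varying costs, so faster rates may be possible for time-invariant problems. Theorem~\ref{thm:conv} gives practical convergence in distribution, but not the Lyapunov or pathwise stability obtained in \cite{Source} without chance constraints. We allow for suboptimal open-loop solutions, but we have not bounded the effort needed to compute them. Finally, risk measures that are nonlinear in the distribution are not covered by our argument.

\appendix
\section{Proofs of the preparatory lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
(i) Let $X'(s)\sim\mu$ be independent of $\Z$ and of the noise. Drive $X'$ by the same noise as $X$ and by the input $U'(t)=\kappa_t(X'(t),X(t),U(t))$. The conditions on $D_t$ and $\kappa_t$ give
\[
\Vert X'(t)-X(t)\Vert_{L^2}+\Vert U'(t)-U(t)\Vert_{L^2}\le C\rho^{t-s}\mu(v)^{1/2},
\]
where $C$ depends only on $L$ and $\bar v$. Moreover, $\E[|X(t)|^2]\le\bar v$ and $\E[|U(t)|^2]\le2L\bar v$. Since $\mu(v)\ge1$, the Cauchy--Schwarz inequality proves the claim for $g_t,c^2_t,\dots,c^m_t$. For $c^1_t$, apply the same estimate to $v$ at time $t+1$.

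(ii) Apply the Markov policy of $\Z$ from the law $\mu$. Each resulting transition kernel contracts the total variation distance by the factor $\rho$. Hence the state-input laws at time $t$ have distance at most $\rho^{t-s}$, and we can take $a_0=2L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
From \eqref{eq:param} and \eqref{eq:gamma} we get
\[
\omega_k\gamma_k=\sum_{i=k}^{N-1}\omega_i\bar e_i\le\gamma_0,\qquad\sum_{i=k}^{N-1}\omega_iF_i=\omega_k,\qquad q_0=F_0\le\frac pN\le\frac1p .
\]
For $s\ge1$ we have $1/F_{s-1}-1/F_s=1/p$ and thus $q_s=F_{s-1}F_s/p\le F_s^2/p$. Since $F_s$ is increasing and at most one, it follows that $\bar e_i\le F_0a_i+AF_i/p$. As the weights decrease, this gives $\gamma_k\le AF_0+A/p\le2A/p\le1/2$.

Next, $\gamma_0\le A\Sigma$ with $\Sigma:=\sum_sq_s\omega_s$. Inserting $\omega_s=\sum_{i\ge s}\omega_iF_i$ shows that $\Sigma=\sum_i\omega_iF_i^2$. On the other hand, the bound on $q_s$ gives $\Sigma\le F_0+\frac1p\sum_s\omega_sF_s^2=F_0+\Sigma/p$. Hence $\Sigma\le2F_0$, and $2\bar v\gamma_0\le4Ap\bar v/N=\delta$.
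\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
By (F1)--(F3), the time averages of the flow of $\Z^\sigma$ have a stationary limit point $\nu^\sigma$ with $\nu^\sigma(\tilde c)\le-\sigma$ and $\nu^\sigma(g)\le G$. Thus $\ell^s\le G$, and the infimum is attained by (F1) and (F2).

(i) We may assume that the limit inferior is finite. A subsequence of the time averages then converges to a stationary $\nu$ with $\nu(\tilde c)\le\eta$ whose cost is at most the limit inferior. The law $(\sigma\nu+\eta\nu^\sigma)/(\sigma+\eta)$ satisfies the constraints of \eqref{eq:stat}. Hence $\ell^s\le\nu(g)+\eta G/\sigma$.

(ii) In this part, constants may depend on $M$. Let $d:=d_W((\nu_0)_X,\nu^+_{T-1})$, which is bounded by such a constant. We define an auxiliary process $(\tilde X,\tilde U)$ with law $\nu_{t\bmod T}$ at time $t$. Within each period it follows the Markov policy of the given flow. At the end of the period its state jumps from the law $\nu^+_{T-1}$ to the law $(\nu_0)_X$ according to an optimal coupling, using independent random numbers.

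Let $X(0)=\tilde X(0)$, and drive $X$ by the same noise and by the input $U=\tilde U+\kappa^0(X)-\kappa^0(\tilde X)$. This process is admissible. Let $\rho_0<1$ be the contraction factor in Assumption~\ref{ass:class}(i). In the corresponding norm, the $L^2$ distance between $X$ and $\tilde X$ contracts by $\rho_0$ in each step and grows by at most $Cd$ at each jump. It is therefore at most $Cd\rho_0^{\,t\bmod T}/(1-\rho_0)$ at time $t$. By the Cauchy--Schwarz inequality and the Lipschitz continuity of $\tilde c$, the expected sums of $g$ and $\tilde c$ along $(X,U)$ over any period are at most $\sum_t\nu_t(g)+Cd$ and $\eta+Cd$, respectively. Part (i) now gives $\sum_t\nu_t(g)+Cd\ge T\ell^s-(\eta+Cd)G/\sigma$. Since $d$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We first show that an efficient law $\nu$ whose state marginal has a density is concentrated on a graph. For $(x,u)\sim\nu$ let $y:=h(x)$ and $z:=y+Bu$. By Assumption~\ref{ass:class}(i), the law of $y$ has a density. Consider the lower semicontinuous transport cost that equals $u^\top Ru$ if $z-y=Bu$, and $+\infty$ if $z-y$ is not in the range of $B$. The law of $(y,z)$ is an optimal coupling of its marginals. Indeed, a cheaper coupling, combined with the conditional law of $x$ given $y$, would contradict efficiency.

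An optimal coupling with finite cost is concentrated on a Borel set $\Lambda$ that is cyclically monotone with respect to the cost \cite[Theorem~6.1.4]{AGS}. By inner regularity we may take $\Lambda$ to be $\sigma$-compact. Then the set of those $y$ with more than one partner in $\Lambda$ is a Borel set. Each pair in $\Lambda$ may be assumed to lie in one affine subspace parallel to the range of $B$. In the parametrization $\zeta\mapsto y_0+BR^{-1/2}\zeta$ of such a subspace, the cost is the squared Euclidean distance. The corresponding part of $\Lambda$ is thus a monotone relation on $\R^l$, and such a relation is at most single-valued outside a Lebesgue null set \cite{Alberti}. By Fubini's theorem, almost every $y\in\R^n$ has at most one partner. Hence $z$, and therefore $u$, is almost surely a Borel function of $x$.

Now let $\nu^s$ be any minimizer of \eqref{eq:stat}. It is efficient, and $\mu^s=(\nu^s)^+$ has a positive density. Thus $\nu^s$ is concentrated on the graph of some $\kappa^s$. In the situation of (ii), the law $(\nu+\nu^s)/2$ is also concentrated on the graph of a map. This map agrees with $\kappa^s$ almost everywhere with respect to $\mu^s$, hence with respect to Lebesgue measure, and hence with respect to $\nu_X$. This proves (ii).

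The laws $P(x,\cdot)$ are mutually equivalent and $\mu^s$ is invariant for $P$. Under these conditions, Doob's theorem \cite{Kulik} gives $\TV{P^t(x,\cdot)-\mu^s}\to0$ for every $x$, and thus the asserted convergence for every $\mu$. If $\nu$ is another minimizer of \eqref{eq:stat}, then so is $(\nu+\nu^s)/2$. By (ii), $\nu$ is concentrated on the graph of $\kappa^s$. Then $\nu_X$ is invariant for $P$, so $\nu_X=\mu^s$ and $\nu=\nu^s$.
\end{proof}

\end{document}
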